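\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\I{{\mathbf{I}}}
\newcommand\eps{{\varepsilon}}
\newcommand\ord{{\mathbf{o}}}
\newcommand\CE{{\mathcal E}}
\newcommand\CP{{\mathcal P}}
\newcommand\diag{\operatorname{diag}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Log{\operatorname{Log}}
\newcommand\hgt{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-abelian Littlewood-Offord inequalities for balls}
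\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tiep and Vu bounded the probability that a product $A_1^{\pm1}\cdots A_n^{\pm1}$ of invertible matrices, with random signs, equals a given matrix. Ju\v{s}kevi\v{c}ius and \v{S}emetulskis later found the optimal form of this bound.

We extend the optimal bound, with no loss, from points to balls. An admissible radius can be read off from the eigenvalues of the $A_i$, whatever the dimension, and it cannot be increased in general. For larger balls we obtain an asymptotically sharp bound, which is a non-abelian analogue of the theorem of Frankl and F\"uredi. Both results are proved for isometries of metric spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The problem studied by Littlewood and Offord \cite{LO} in 1943 is a problem about balls. Given a sequence $V$ of vectors $a_1,\dots,a_n\in\R^m$ of length at least $1$, attach to each $a_i$ an independent uniform sign to get $\hat a_i$, and let
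$$\rho_V(R):=\sup_{b\in\R^m}\P\Big(\Big\|\sum_{i=1}^n\hat a_i-b\Big\|\le R\Big).$$
All the bounds below are expressed through the numbers
$$\beta(n,r):=2^{-n}\sum_{j\equiv\lfloor n/2\rfloor\ (\mathrm{mod}\ r)}\binom nj,\qquad
\beta(n,\infty):=2^{-n}\binom n{\lfloor n/2\rfloor}\le\sqrt{\frac2{\pi n}},$$
which satisfy (see Subsection \ref{sub:exact})
\begin{equation}\label{beta}
\max\{1/r,\ \beta(n,\infty)\}\le\beta(n,r)\le 1/r+\beta(n,\infty).
\end{equation}
Erd\H os \cite{E} solved the problem for $m=1$. In higher dimensions there are two basic results, due to Kleitman \cite{Kl} and to Frankl and F\"uredi \cite{FF}; see also \cite{TaV,JK}.

\begin{theorem}[Kleitman]\label{theorem:K}
If $R<1$, then $\rho_V(R)\le\beta(n,\infty)$.
\end{theorem}

\begin{theorem}[Frankl-F\"uredi]\label{theorem:FF}
For fixed $m$ and $R$,
$$\rho_V(R)\le(\lfloor R\rfloor+1+o(1))\,\beta(n,\infty).$$
\end{theorem}

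Tiep and Vu \cite{TiV} began the non-abelian theory. From now on $V$ is a sequence $A_1,\dots,A_n$ in $GL_m(\C)$, each $\hat A_i$ is chosen independently and uniformly from $A_i,A_i^{-1}$, and $\rho_V$ is the largest point probability of $\hat A_1\cdots\hat A_n$. The main theorem of \cite{TiV} says that $\rho_V\le141\max\{1/s,1/\sqrt n\}$ if every $A_i$ has order at least $s$. Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS} found the optimal bound, and proved it in all groups.

\begin{theorem}[Ju\v{s}kevi\v{c}ius-\v{S}emetulskis]\label{theorem:JS}
If every $A_i$ has order at least $s$, then $\rho_V\le\beta(n,\lceil s/2\rceil)$.
\end{theorem}

In other directions, Nguyen \cite{Ng} proved an inverse theorem for point probabilities, and Becker and Breuillard \cite{BB} obtained exponential bounds for factors which are not concentrated on cosets of virtually solvable subgroups. For compact sets in place of points, there are estimates under additional assumptions, such as discreteness \cite[Section 1]{BB} or identically distributed factors with a spread out law \cite{CR}. These do not give analogues of Theorems \ref{theorem:K} and \ref{theorem:FF}. We prove such analogues here, keeping the torsion parameter $s$.

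\vskip2mm

Let $\|\cdot\|$ be the operator norm. We use the associated left-invariant metric on $GL_m(\C)$,
$$d(X,Y):=\inf\int_0^1\|F(t)^{-1}F'(t)\|\,dt,$$
where $F$ runs over piecewise smooth paths from $X$ to $Y$. The ball of radius $\delta$ about $B$ contains every $X$ with $\|B^{-1}X-I\|\le1-e^{-\delta}$. Set
$$\rho_V(\delta):=\sup_{B\in GL_m(\C)}\P\big(d(\hat A_1\cdots\hat A_n,B)\le\delta\big),$$
so that $\rho_V(0)=\rho_V$.

A matrix of large order can be very close to $I$, so we also need a quantitative notion of order. The {\it $\delta$-order} $\ord_\delta(A)$ is the least $j\ge1$ such that some conjugate of $A^j$ lies within distance $j\delta$ of $I$, or $\infty$ if there is no such $j$. Thus $\ord_0(A)$ is the usual order. In general, put
$$\ell(A):=\max\{|\Log\lambda| : \lambda\text{ is an eigenvalue of }A\},$$
with the principal branch of the logarithm. By Lemma \ref{lemma:metric} below, $\ord_\delta(A)\ge s$ as soon as $\ell(A^j)>j\delta$ for all $0<j<s$.

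The next examples show what one can hope for. We write $E_i(t)$ for the diagonal matrix whose $i$-th diagonal entry is $e^t$ and whose other diagonal entries are $1$.

\vskip2mm

{\it Example 1.} Let $m=n$, $r=\lceil s/2\rceil$, $w=e^{\pi\sqrt{-1}/r}$ and $A_i=wE_i(\delta)$. Then $\ord_\delta(A_i)\ge s$. The product with signs $\xi_i$ is within distance $\delta$ of $w^{\xi_1+\dots+\xi_n}I$, so $\rho_V(\delta)\ge\beta(n,r)$. If instead $A_i=E_i(\delta')$ with $\delta'>\delta$, then $\ord_\delta(A_i)=\infty$ but $\rho_V(\delta')=1$.

\vskip2mm

{\it Example 2.} Let $0<\delta<1$ and $L=\lceil1/\delta\rceil$. Let $\Omega$ be the diagonal matrix listing all $L$-th roots of unity, and let $A_i=\diag(\Omega,E_i(\delta))$, of size $L+n$. Then $\ell(A_i^j)\ge1$ for all $j\ge1$, and yet $\rho_V(\delta)\ge1/L$ for every $n$. So a bound independent of $m$ cannot be had by merely keeping the powers of the $A_i$ away from $I$. This explains the factor $j$ in the definition of $\ord_\delta$.

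\vskip2mm

{\it Example 3.} Let $A_i=e^{\sqrt{-1}\delta}I$ for all $i$, where $\delta=\pi/r$; for $r=\infty$, let $A_i=e^\delta I$ with any $\delta>0$. The atoms of the product are spaced $2\delta$ apart, and the masses of neighboring atoms differ by $O(1/n)$, by Fourier inversion. Hence, if $R<r$ and $R=o(\sqrt n)$,
$$\rho_V(R\delta)\ge(1-o(1))(\lfloor R\rfloor+1)\,\beta(n,r).$$

\vskip2mm

Our first main result contains Theorem \ref{theorem:JS} as the case $\delta=0$. By Example 1, neither the bound nor the radius can be improved.

\begin{theorem}\label{theorem:main}
Let $m,n\ge1$, $2\le s\le\infty$ and $\delta\ge0$. If $A_1,\dots,A_n\in GL_m(\C)$ all have $\delta$-order at least $s$, then
$$\rho_V(\delta)\le\beta(n,\lceil s/2\rceil)\le\frac2s+\sqrt{\frac2{\pi n}}.$$
\end{theorem}

The second one, which takes most of the work, treats larger balls and matches Example 3. Its hypothesis \eqref{spectral} is weaker than that of Theorem \ref{theorem:main}, if $r=\lceil s/2\rceil$.

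\begin{theorem}\label{theorem:main2}
For every $0<\eps<1$ there is a constant $C$ with the following property. Let $k\ge1$ and $r\ge2k$ be integers ($r=\infty$ is allowed), let $\delta>0$, and let $A_1,\dots,A_n\in GL_m(\C)$ satisfy
\begin{equation}\label{spectral}
\ell(A_i^{2j})\ge2\delta\min\{j,r-j\}\qquad\text{for all }0<j<r.
\end{equation}
If $n\ge Ck^2D\log^2(2D)$, where $D=m^2(1+k\delta)$, then
$$\rho_V\big((1-\eps)k\delta\big)\le(1+\eps)\,k\,\beta(n,r).$$
\end{theorem}

In particular, Theorem \ref{theorem:FF} has the following counterpart.

\begin{corollary}\label{cor:FF}
Fix $m$, $\delta>0$ and $R\ge0$. If each of $A_1,\dots,A_n\in GL_m(\C)$ has an eigenvalue of modulus at least $e^\delta$ or at most $e^{-\delta}$, then
$$\rho_V(R\delta)\le(\lfloor R\rfloor+1+o(1))\sqrt{\frac2{\pi n}}.$$
The constant $\lfloor R\rfloor+1$ is best possible for all $m,\delta,R$.
\end{corollary}

\begin{remark}\label{remark:range}
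For fixed $m$ and balls of bounded radius, the condition on $n$ in Theorem \ref{theorem:main2} allows all $k\le c\sqrt n$. This is the whole range up to the value of $c$, as the bound exceeds $1$ for $k\ge2\sqrt n$.

Some dependence on $m$ is necessary. Repeat each of $E_1(\delta),\dots,E_m(\delta)$ exactly $\lfloor k^2/(8\log4m)\rfloor\ge1$ times. Hoeffding's inequality gives $\rho_V(k\delta/2)\ge1/2$, while $k\beta(n,\infty)\to0$ as $m\to\infty$. So the conclusion can fail when $n$ has order $k^2m/\log m$. We do not know whether $m^2$ can be lowered to $m$ in the definition of $D$, or whether the factor $1+k\delta$ is needed.
\end{remark}

\begin{remark}
Both theorems come from Theorem \ref{theorem:metric}, on isometries of an arbitrary metric space. That theorem applies to every group with a left-invariant metric, and for translations of $\R^m$ it gives Theorems \ref{theorem:K} and \ref{theorem:FF}. Also, if only $N$ of the $A_i$ satisfy the hypotheses, then our results hold with $N$ in place of $n$.
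\end{remark}

Theorem \ref{theorem:main} is proved by Kleitman's method \cite{Kl}, which also underlies \cite{JS}. One writes the distribution as an average of separated sets and, at each step, moves a point from one translate of such a set to another. Kleitman finds this point with a linear functional; we find it by excluding approximate periodic orbits.

For Theorem \ref{theorem:main2} we move mass between two translates of a measure, in proportions given by a slowly varying function. After some geometry in Section \ref{section:geometry}, we show in Section \ref{section:orbits} that either almost a unit of mass can be moved in this way, or the measure has a special form. Section \ref{section:functional} constructs a substitute for $\min\{1,\mu(S)\}$ whose average does not decrease under such moves. This leads to the recursive estimates of Section \ref{section:recursion}, which we compare with the heat equation in Section \ref{section:proof}.

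\vskip2mm

{\bf Notation.} $(M,d)$ is a metric space, and isometries are bijective. Measures are finitely supported, and non-negative unless called signed. The mass of $\nu$ is $\nu(M)$, its image under $g$ is $g\nu$, and $\I_Y$ is the counting measure of a finite set $Y$. A {\it step} is a random isometry equal to $a$ or to $b$ with probability $1/2$ each, and its {\it ratio} is $g=b^{-1}a$. Composing a step with a fixed isometry, on either side, replaces its ratio by a conjugate. A set $S$ has {\it doubling dimension at most $D$} if, for every $t>0$, each subset of $S$ of diameter at most $t$ is a union of at most $2^D$ sets of diameter at most $t/2$. We always take $D\ge1$.

\section{The geometry of $GL_m(\C)$}\label{section:geometry}

Two lemmas will let us pass from matrices to metric spaces.

\begin{lemma}\label{lemma:metric}
Let $X\in GL_m(\C)$.
\begin{enumerate}[\rm(i)]
\item $d(I,X)\ge\log(1+\|X-I\|)$. If $\|X-I\|<1$, then $d(I,X)\le-\log(1-\|X-I\|)$.
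\item $d(I,X)\ge\ell(X)$, with equality if $X$ is diagonal. Moreover, $\inf_Pd(I,P^{-1}XP)=\ell(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a path $F$ from $I$ to $X$ we have $\|F'\|\le(1+\|F-I\|)\|F^{-1}F'\|$, and integration gives the lower bound. The straight path gives the upper bound.

(ii) Let $v\ne0$ be a row vector with $vX=\lambda v$, and let $v(t)=vF(t)$. Then $\|v'(t)\|/\|v(t)\|\le\|F^{-1}F'\|$. With the length element $\|dv\|/\|v\|$, the space $\C^m\setminus\{0\}$ is the Riemannian product of $\R$ and the unit sphere, and the distance from $v$ to $\lambda v$ is $|\Log\lambda|$. Hence $d(I,X)\ge\ell(X)$. For diagonal $X$, the path $\exp(t\Log X)$ gives equality. Finally, by triangularization, the diagonal matrix of the eigenvalues of $X$ is a limit of conjugates of $X$.
\end{proof}

\begin{lemma}\label{lemma:doubling}
A subset of $GL_m(\C)$ of diameter at most $\Delta$ has doubling dimension $O(m^2(1+\Delta))$, with an absolute implied constant.
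\end{lemma}

\begin{proof}
Let $U$ have diameter at most $t$, where $0<t\le\Delta$. After a translation, $I\in U$. By Lemma \ref{lemma:metric}(i), all $X\in U$ satisfy $\|X-I\|\le te^t$ and $\|X^{-1}\|\le e^t$. If $X,Y\in U$ and $\|X-Y\|\le e^{-t}\min\{1,t\}/4$, then $d(X,Y)\le2\|X^{-1}Y-I\|\le t/2$. By the usual volume argument in real dimension $2m^2$, the set $U$ is covered by at most $(1+16e^{2t}\max\{1,t\})^{2m^2}$ norm balls of radius $e^{-t}\min\{1,t\}/8$.
\end{proof}

\section{Approximate orbits}\label{section:orbits}

For an isometry $g$ and points $x_0,\dots,x_j$, the triangle inequality gives
\begin{equation}\label{shadow}
d(g^jx_0,x_j)\le\sum_{i=0}^{j-1}d(gx_i,x_{i+1}).
\end{equation}
We first use this in a simple situation, which suffices for Theorem \ref{theorem:main}. A set is {\it $\Delta$-separated} if its points are at mutual distances greater than $\Delta$.

\begin{lemma}\label{lemma:move}
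Let $a,b$ be isometries and $\Delta\ge0$. Suppose that $g=b^{-1}a$ satisfies
\begin{equation}\label{strong}
d(g^jx,x)>j\Delta\qquad\text{for all }x\in M,\ 0<j<r.
\end{equation}
If $Y$ is $\Delta$-separated and $0<|Y|<r$, then $\I_{aY}+\I_{bY}=\I_{Y^+}+\I_{Y^-}$ for some $\Delta$-separated sets $Y^\pm$ with $|Y^\pm|=|Y|\pm1$.
\end{lemma}

\begin{proof}
Suppose that there is a map $f:Y\to Y$ with $d(gx,f(x))\le\Delta$ for all $x\in Y$. It has a periodic point $x$, of period $j\le|Y|<r$, and \eqref{shadow} gives $d(g^jx,x)\le j\Delta$, a contradiction. So $d(gx,Y)>\Delta$ for some $x\in Y$. Take $Y^+=bY\cup\{ax\}$ and $Y^-=aY\setminus\{ax\}$.
\end{proof}

For larger balls we need a version for measures. Until the end of Section \ref{section:recursion}, we fix integers $k\ge1$ and $2k\le r<\infty$, and real numbers
\begin{equation}\label{parameters}
0<\eps<1,\qquad0<\alpha\le1/10,\qquad0<\gamma\le\alpha^2/100.
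\end{equation}
An isometry $g$, or a step with ratio $g$, is {\it admissible} if
\begin{equation}\label{weak}
d(g^jx,x)\ge\min\{j,r-j\}\qquad\text{for all }x\in M,\ 0<j<r.
\end{equation}
Both \eqref{strong} and \eqref{weak} are invariant under conjugation. The {\it height} of a measure is
$$\hgt(\nu):=\sup\{\nu(U)/k : \diam U\le(1-\eps)k\}.$$

\begin{proposition}\label{pro:three}
There is $K=K(\eps,\gamma)\ge1$ such that, for every admissible $g$ and every measure $\nu$ of mass $y>0$, one of the following holds.
\begin{enumerate}[\rm(a)]
\item Some $(K/y)$-Lipschitz function $\chi:M\to[-1,1]$ has $\frac12\int(\chi\circ g-\chi)\,d\nu\ge1-2\alpha$.
\item Some measure $\nu'\le\nu$ has mass at least $\alpha r-\gamma y$, and $\hgt(\nu')\le\alpha$.
\item Some measure $\nu'\le\nu$ has mass at most $\gamma y$, and $\hgt(\nu-\nu')\le1-\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sigma=\eps\gamma/8$ and $K=4/(\sigma\gamma)$. Let $r'=r$ if $\sigma r<\eps k$, and $r'=\lfloor(1-\sigma)r\rfloor$ otherwise. In the second case $r\ge8k/\gamma$. So in both cases $r'\ge2k$ and $r'\ge(1-\gamma/4)r$. Moreover,
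\begin{equation}\label{room}
\min\{j,r-j\}-\sigma j>(1-\eps)k\qquad\text{for }k\le j\le r'-k,
\end{equation}
because $j-\sigma j\ge(1-\sigma)k$ and $r-j-\sigma j\ge k+(r-r')-\sigma r$.

Assume that (a) fails. Consider the metric $d'=\min\{1,Kd/(2y)\}$. A function which is $1$-Lipschitz for $d'$ is, up to an additive constant, one half of a $(K/y)$-Lipschitz function with values in $[-1,1]$. The Kantorovich-Rubinstein theorem \cite[Theorem 1.14]{Vi} says that the least $d'$-cost of a coupling of $g\nu$ and $\nu$ is the maximum of $\int f\,d(g\nu-\nu)$ over the functions $f$ which are $1$-Lipschitz for $d'$. (We apply it on the finite union of the supports; Lipschitz functions extend from there to $M$.) So there is a measure $\pi$ on $M\times M$, with both marginals equal to $\nu$, such that
\begin{equation}\label{cost}
\int d'(gx,x')\,d\pi(x,x')<1-2\alpha.
\end{equation}

\smallskip

{\it Cutting $\nu$ into pieces.} View $\pi$ as a weighted directed graph. Its marginals agree, so it is a positive combination of directed cycles, loops included. Call an edge $(x,x')$ {\it long} if $d'(gx,x')=1$. In every cycle which has long edges, delete them. This gives paths whose total weight is less than $1-2\alpha$, by \eqref{cost}. Replace every other cycle by the path which lists its vertices $r'$ times over, with the weight divided by $r'$. Now cut each path into consecutive {\it full pieces} of $r'$ vertices and at most one {\it short piece} with fewer vertices. Paths of the second kind give only full pieces.

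We have written $\nu$ as a weighted sum of the counting measures, with multiplicity, of the pieces. The short pieces have total weight less than $1-2\alpha$. In a piece $x_1,x_2,\dots$, put $e_i=d(gx_i,x_{i+1})$. No long edge remains, so by \eqref{cost} the weighted sum of all the $e_i$ is at most $2y/K$.

\smallskip

{\it Discarding bad indices.} An index $u$ of a piece is {\it bad} if $e_u+\dots+e_{v-1}>\sigma(v-u)$ for some index $v>u$ of that piece, and {\it good} otherwise. Going from left to right, as in the rising sun lemma, we can cover the bad indices by disjoint intervals $[u,v)$ of this kind. So a piece has at most $\sigma^{-1}\sum e_i$ bad indices, and the bad indices of all pieces carry mass at most $2y/(K\sigma)=\gamma y/2$.

We claim that the counting measure of the good part of a piece has height at most $1$. Let $\diam U\le(1-\eps)k$, and let $H$ be the set of good indices $u$ with $x_u\in U$. If $u$ is good and $k\le v-u\le r'-k$, then \eqref{shadow}, \eqref{weak} and \eqref{room} give $d(x_u,x_v)>(1-\eps)k$. So any two elements of $H$, viewed in $\Z/r'\Z$, are at cyclic distance less than $k$. We finish with Katona's argument \cite{Ka}. Fix $u\in H$. Every other element of $H$ lies in one of the pairs $\{u+j,u+j-k\}$ with $0<j<k$. As $r'\ge2k$, the two members of a pair are at cyclic distance $k$, so at most one is in $H$. Thus $|H|\le k$, as claimed.

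\smallskip

{\it Conclusion.} Let $\theta$ be the total weight of the full pieces. If $\theta\le\alpha$, the good part of $\nu$ has height at most $\theta+1-2\alpha\le1-\alpha$, and (c) holds. If $\theta>\alpha$, let $\nu'$ be $\alpha/\theta$ times the good part of the full pieces. It has height at most $\alpha$ and mass at least $\alpha r'-\gamma y/2$. Since $\alpha r'\le\theta r'\le y$, we have $\alpha(r-r')\le\gamma y/2$, and (b) holds.
\end{proof}

\section{A concave functional}\label{section:functional}

Fix a non-empty set $S\subset M$ of diameter at most $(1-\eps)k$ and doubling dimension at most $D$. Put
$$q:=1-\gamma^2/D,\qquad\varphi(t):=\min\{1,t\}^q.$$
For a constant $\chi$, inequality \eqref{exchange} below holds for every concave functional. We need it for slowly varying $\chi$, with no error term.

\begin{proposition}\label{pro:functional}
There are a constant $0<c(\gamma)\le1$ and a non-decreasing functional $\CE$ on measures, with values in $[0,1]$, such that
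\begin{equation}\label{compare}
(1-\gamma^2)\,\varphi(\mu(S))\le\CE(\mu)\le(1-\gamma^2)^{-1}\varphi(\mu(S))
\end{equation}
and the following holds. If $\zeta$ is a signed measure with $-\mu\le\zeta\le\mu$, and $\chi$ is an $L$-Lipschitz function with $|\chi|\le1-\gamma$, where $L:=c(\gamma)/(k\sqrt D)$, then
\begin{equation}\label{exchange}
\CE(\mu+\zeta)+\CE(\mu-\zeta)\le\CE(\mu+\chi\zeta)+\CE(\mu-\chi\zeta).
\end{equation}
\end{proposition}

\begin{proof}
Choose successively finer partitions $\CP_0=\{S\},\CP_1,\dots$ of $S$ such that $\CP_l$ has at most $2^{Dl}$ cells, each of diameter at most $2^{-l}k$. With $p=\gamma^{-2}$, define
$$\Phi(\mu):=\sum_{l\ge0}2^{-l-1}\sum_{U\in\CP_l}\mu(U)^q,\qquad
\psi(x):=\frac x{(1+x^p)^{1/p}},\qquad\CE:=\psi\circ\Phi.$$
The inner sum lies between $\mu(S)^q$ and $2^{\gamma^2l}\mu(S)^q$. Hence $\mu(S)^q\le\Phi(\mu)\le\mu(S)^q/(1-\gamma^2)$. Since $2^{-1/p}\min\{1,x\}\le\psi(x)\le\min\{1,x\}$, we get \eqref{compare}. From $\psi'(x)=(1+x^p)^{-1-1/p}$ we see that $\psi$ is increasing and concave, and that
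\begin{equation}\label{psi}
x|\psi''(x)|\le(p+1)\psi'(x),\qquad\psi'(x/2)\le2^{p+1}\psi'(x).
\end{equation}
In particular, $\CE$ is non-decreasing and concave.

To prove \eqref{exchange}, we may assume that $\mu$ is non-zero and supported in $S$. The function
$$J(\zeta):=\CE(\mu)-\tfrac12\big(\CE(\mu+\zeta)+\CE(\mu-\zeta)\big)\qquad(-\mu\le\zeta\le\mu)$$
is even and convex, and we must show that $J(\chi\zeta)\le J(\zeta)$. For signed measures on the support of $\mu$, define the seminorms
$$\|\zeta\|_l^2:=\sum_{U\in\CP_l,\ \mu(U)>0}\mu(U)^{q-2}\zeta(U)^2,\qquad
\|\zeta\|_*^2:=\sum_{l\ge0}2^{-l-1}\|\zeta\|_l^2.$$
For large $l$ the partition $\CP_l$ separates the support of $\mu$, so there is no issue of convergence. If $U'$ runs over the cells of $\CP_{l+1}$ of positive measure inside $U\in\CP_l$, the Cauchy-Schwarz inequality gives
$$\mu(U)^{q-2}\zeta(U)^2\le\mu(U)^{q-1}\sum_{U'}\frac{\zeta(U')^2}{\mu(U')}\le\sum_{U'}\mu(U')^{q-2}\zeta(U')^2.$$
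So $\|\zeta\|_l$ is non-decreasing in $l$.

\smallskip

We next compare $J$ with $\|\cdot\|_*^2$. Write $\psi'_0=\psi'(\Phi(\mu))$. The binomial series shows that $1-\frac12((1+u)^q+(1-u)^q)\ge\frac12q(1-q)u^2$ for $|u|\le1$. Bounding $\psi$ by its tangent line at $\Phi(\mu)$, we obtain
\begin{equation}\label{lower}
J(\zeta)\ge\frac{\gamma^2}{4D}\,\psi_0'\,\|\zeta\|_*^2.
\end{equation}
In the other direction, suppose that $-\mu/2\le\zeta\le\mu/2$, and let $P(v)=\Phi(\mu+v\zeta)$ for $|v|\le1$. Since $\mu+v\zeta\ge\mu/2$, we have $P\ge\Phi(\mu)/2$ and $|P''|\le4\|\zeta\|_*^2$, and by Cauchy-Schwarz $(P')^2\le4P\|\zeta\|_*^2$. Thus \eqref{psi} gives $|(\psi\circ P)''|\le2^{p+3}(p+2)\psi'_0\|\zeta\|_*^2$, and so
\begin{equation}\label{upper}
J(\zeta)\le2^{p+2}(p+2)\,\psi_0'\,\|\zeta\|_*^2\qquad\text{if }-\mu/2\le\zeta\le\mu/2.
\end{equation}

\smallskip

Now we use chaining, in the manner of Dudley \cite{Du}. Choose a point in every cell, and let $\chi_i$ be the function which on each cell of $\CP_i$ equals the value of $\chi$ at the chosen point. Then $\chi_0$ is a constant. On $S$ we have $f:=\chi-\chi_0=\sum_{i\ge1}f_i$, where $f_i=\chi_i-\chi_{i-1}$ is constant on the cells of $\CP_i$ and $|f_i|\le2^{1-i}Lk$. Therefore
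$$\|f_i\zeta\|_l\le\|f_i\zeta\|_{l+i}\le2^{1-i}Lk\,\|\zeta\|_{l+i}.$$
As $\sum_l2^{-l-1}\|\zeta\|_{l+i}^2\le2^i\|\zeta\|_*^2$, it follows that
$$\|f\zeta\|_*\le Lk\sum_{i\ge1}2^{1-i/2}\|\zeta\|_*\le\frac{5c(\gamma)}{\sqrt D}\|\zeta\|_*.$$
If $c(\gamma)$ is small enough, then $|f|\le Lk\le\gamma/2$ on $S$, and \eqref{upper} and \eqref{lower} give $J(f\zeta/\gamma)\le J(\zeta)$. Since $J$ is even and convex and $|\chi_0|\le1-\gamma$,
$$J(\chi\zeta)\le(1-\gamma)J\Big(\frac{\chi_0\zeta}{1-\gamma}\Big)+\gamma J\Big(\frac{f\zeta}\gamma\Big)\le J(\zeta).$$
This proves \eqref{exchange}.
\end{proof}

\section{Recursive estimates}\label{section:recursion}

We keep the notation of the last two sections. Define
$$Q_j:=\sup\P(X_1\cdots X_jx\in S),\qquad\Gamma_j(y):=\sup\E\,\CE(k^{-1}X_1\cdots X_j\nu),$$
where $X_1,\dots,X_j$ run over independent admissible steps, $x$ over $M$, and $\nu$ over measures of mass $y$. Then $Q_0=1$ and $\Gamma_j\le1$, and $\Gamma_j(y)$ is non-decreasing in $y$. Conditioning on $X_j$ shows that $Q_j$ and $\Gamma_j(y)$ are non-increasing in $j$. The two quantities are linked as follows.

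\begin{lemma}\label{lemma:link}
If $Q_i\le k/y$, then $Q_{i+j}\le(1+\gamma)(k/y)\Gamma_j(y)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X_{j+1}\cdots X_{j+i}x$, let $W=X_1\cdots X_j$, and put $t=(y/k)(W\mu)(S)$. A fixed isometry can be absorbed into $X_{j+1}$, so $(W\mu)(S)\le Q_i$ for every value of $W$; this is trivial if $i=0$. Hence $t\le1$, and $t\le\varphi(t)\le(1+\gamma)\CE(k^{-1}W(y\mu))$ by \eqref{compare}. Now take expectations.
\end{proof}

Put $\omega:=L/(2K)$. Thus $\omega=c/(k\sqrt D)$, where $0<c\le1$ depends only on $\eps$ and $\gamma$.

\begin{lemma}\label{lemma:recursion}
Let $j\ge1$, $y>0$ and $0<h\le\min\{1-3\alpha,\omega y\}$. Then at least one of the following holds, where \eqref{B} is allowed only if $(1+\gamma)y\ge\alpha r$:
\begin{align}
\Gamma_j(y)&\le\tfrac12\big(\Gamma_{j-1}(y+h)+\Gamma_{j-1}(y-h)\big),\label{A}\\
\Gamma_j(y)&\le(1+\gamma)\Big[\alpha+(1-\alpha)\Gamma_j\Big(\frac{(1+\gamma)y-\alpha r}{1-\alpha}\Big)\Big],\label{B}\\
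\Gamma_j(y)&\le(1+\gamma)\Big[\Gamma_j(\gamma y)+(1-\alpha)\Gamma_j\Big(\frac y{1-\alpha}\Big)\Big].\label{C}
\end{align}
\end{lemma}

\begin{proof}
Fix the steps and a measure $\nu$ of mass $y$. It suffices to bound $\E\,\CE(k^{-1}X_1\cdots X_j\nu)$ by one of the right-hand sides. Let $a,b$ be the values of $X_j$, and apply Proposition \ref{pro:three} to $g=b^{-1}a$.

In case (a), put $\mu=(a\nu+b\nu)/2$ and $\zeta=(a\nu-b\nu)/2$. Then $\theta:=\int\chi\circ b^{-1}\,d\zeta\ge1-2\alpha$. The function $\tilde\chi=(h/\theta)\,\chi\circ b^{-1}$ satisfies $|\tilde\chi|\le1-\alpha\le1-\gamma$, and its Lipschitz constant is at most $2hK/y\le L$. For each value of $W=X_1\cdots X_{j-1}$, apply \eqref{exchange} to $k^{-1}W\mu$, $k^{-1}W\zeta$ and $\tilde\chi\circ W^{-1}$. This gives
$$\CE(k^{-1}Wa\nu)+\CE(k^{-1}Wb\nu)\le\CE(k^{-1}W(\mu+\tilde\chi\zeta))+\CE(k^{-1}W(\mu-\tilde\chi\zeta)).$$
The measures $\mu\pm\tilde\chi\zeta$ have masses $y\pm h$ and do not depend on $W$. Taking expectations, we get the bound in \eqref{A}.

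In cases (b) and (c), write $\nu=\nu'+\nu''$. Let $t,t',t''$ be the measures of $S$ under the images of $\nu/k,\nu'/k,\nu''/k$ by $X_1\cdots X_j$. In case (b) we have $t'\le\alpha$, so $\min\{1,t\}\le\alpha+\min\{1-\alpha,t''\}$. By the subadditivity of $x^q$,
$$\varphi(t)\le\alpha^{q-1}\big[\alpha+(1-\alpha)\varphi(t''/(1-\alpha))\big].$$
Here the mass of $\nu''$ is at most $(1+\gamma)y-\alpha r$, which is therefore non-negative. In case (c) we have $t''\le1-\alpha$, so
$$\varphi(t)\le\varphi(t')+\varphi(t'')\le\alpha^{q-1}\big[\varphi(t')+(1-\alpha)\varphi(t''/(1-\alpha))\big].$$
By \eqref{parameters}, $(1-\gamma^2)^{-2}\alpha^{q-1}\le(1-\gamma^2)^{-2}\gamma^{-\gamma^2}\le1+\gamma$. Using \eqref{compare} and taking expectations, we get the bounds in \eqref{B} and \eqref{C}, respectively.
\end{proof}

These two lemmas already give the right order of magnitude. We will use this as a boundary condition when we determine the sharp constant.

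\begin{lemma}\label{lemma:rough}
There are an absolute constant $C_0\ge1$ and a number $n_0=O_{\eps,\gamma}(k^2D\log^2(2D))$ such that, with $r_j:=\min\{\alpha r,\sqrt j\}$,
$$\Gamma_j(y)\le C_0\sqrt{y/r_j}\quad\text{and}\quad Q_j\le C_0k/r_j\qquad\text{for all }j\ge n_0,\ y\ge0.$$
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Put $\Lambda=\log(3/(k\omega))\ge1$ and $N_j=\sup_{y>0}\Gamma_j(y)/\sqrt y$. The sequence $N_j$ is non-increasing, and $N_0\le2k^{-1/2}$ because $\varphi(t)\le\sqrt t$.

Let $\eta\ge\sqrt{2/(\alpha r)}$, and suppose that $N_j>\eta$ for some $j\ge1$. Take $y$ with $\Gamma_j(y)/\sqrt y>\max\{\eta,(1-\alpha/4)N_j\}$. As $\Gamma_j\le1$, we have $y<\eta^{-2}\le\alpha r/2$, which excludes \eqref{B}. The right-hand side of \eqref{C} is at most
$$(1+\gamma)(\sqrt\gamma+\sqrt{1-\alpha})N_j\sqrt y\le(1-\alpha/4)N_j\sqrt y,$$
which excludes \eqref{C}. So \eqref{A} holds with $h=y\min\{\eta^2/2,\omega\}$. We use $\frac12(\sqrt{1+u}+\sqrt{1-u})\le1-u^2/8$ and let $\Gamma_j(y)/\sqrt y$ tend to $N_j$, obtaining
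$$N_j\le\big(1-\tfrac1{32}\min\{\eta^4,\omega^2\}\big)N_{j-1}.$$
Thus $N_j$ falls from $2\eta$ to $\eta$ within $O(\max\{\eta^{-4},\omega^{-2}\})$ steps. Sum this over the values $\eta,2\eta,4\eta,\dots$ below $2k^{-1/2}$, of which only $O(\Lambda)$ exceed $\sqrt\omega$. We find that $N_j\le\eta$ after $O(\eta^{-4}+\Lambda\omega^{-2})$ steps. Hence there is an absolute constant $C_1$ such that
$$\Gamma_j(y)\le C_1\sqrt{y/r_j}\qquad\text{for }j\ge C_1\Lambda\omega^{-2}.$$

Now let $y\le\alpha r/(16C_1^2)$. By the last bound, $\Gamma_j(y)\le1/4$ for some $j=O(\max\{y^2,\Lambda\omega^{-2}\})$. Lemma \ref{lemma:link} then turns $Q_i\le k/y$ into $Q_{i+j}\le k/(2y)$. We start from $Q_0=1$ and apply this to the values $k,2k,4k,\dots$, of which only $O(\Lambda)$ are below $\sqrt\Lambda/\omega$. It follows that, for every $y\le\alpha r/(16C_1^2)$, we have $Q_j\le k/y$ after $O(y^2+\Lambda^2\omega^{-2})$ steps. Take $y$ to be a small multiple of $r_j$, and $n_0$ a large multiple of $\Lambda^2\omega^{-2}$.
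\end{proof}

Inequality \eqref{A} is a discrete form of the heat equation, and we close this section with the solution to which it will be compared. Start a standard Brownian motion at $u\in[0,1]$ and stop it at $0$ or $1$. The probability that it is not at $0$ at time $t>0$ is
$$G(t,u)=u+\sum_{l\ge1}\frac2{\pi l}e^{-\pi^2l^2t/2}\sin(\pi lu).$$
This function is smooth on $(0,\infty)\times[0,1]$ and satisfies $G_t=\frac12G_{uu}$. Also, $G(t,u)\to1$ as $t\to0$ if $u>0$. We put $G(t,u)=1$ for $u>1$.

\begin{lemma}\label{lemma:heat}
For $t>0$, the function $G(t,\cdot)$ is increasing and strictly concave on $[0,1]$. On this interval $u\le G(t,u)\le u\,\vartheta(t)$, where
$$\vartheta(t):=\sum_{l\in\Z}e^{-\pi^2l^2t/2}=\sqrt{\frac2{\pi t}}\sum_{l\in\Z}e^{-2l^2/t}.$$
\end{lemma}

\begin{proof}
By its definition $G$ is non-increasing in $t$, so $G_{uu}\le0$. As $G(t,\cdot)$ is analytic and not linear, it is strictly concave. The rest follows from $G(t,0)=0$, $G\le G(t,1)=1$, $G_u(t,0)=\vartheta(t)$ and Poisson summation.
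\end{proof}

\section{Proofs of the main theorems}\label{section:proof}

The results of Section \ref{section:introduction} are special cases of the next statement.

\begin{theorem}\label{theorem:metric}
Let $X_1,\dots,X_n$ be independent steps on a metric space $M$. Let $x\in M$ and $S\subset M$, and let $r$ be a positive integer or $\infty$.
\begin{enumerate}[\rm(i)]
\item If $\diam S\le\Delta$ and all the ratios satisfy \eqref{strong}, then
$$\P(X_1\cdots X_nx\in S)\le\beta(n,r).$$
\item For every $0<\eps<1$ there is $C=C(\eps)$ with the following property. Let $k\le r/2$ be a positive integer, and let $S$ have diameter at most $(1-\eps)k$ and doubling dimension at most $D$. If all the ratios satisfy \eqref{weak} and $n\ge Ck^2D\log^2(2D)$, then
$$\P(X_1\cdots X_nx\in S)\le(1+\eps)\,k\,\beta(n,r).$$
\end{enumerate}
\end{theorem}

The example in Remark \ref{remark:range} lives in $\R^m$ with the maximum norm, which has doubling dimension $m$. So the condition on $n$ in (ii) is optimal up to a power of $\log D$.

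\subsection{Proof of Theorem \ref{theorem:metric}(i)}\label{sub:exact}

Start with $Y=\{x\}$, and treat the steps in the order $X_n,\dots,X_1$. For a step with values $a,b$, replace $Y$ by one of the sets $Y^\pm$ of Lemma \ref{lemma:move} if $0<|Y|<r$, and by one of $aY,bY$ otherwise. Each choice is made by a fair coin. By induction, the final set $Y$ is $\Delta$-separated, and $\E\,\I_Y$ is the law of $X_1\cdots X_nx$. Moreover, $|Y|$ is distributed as $Z_n$, where $Z$ is the simple random walk started at $1$ and stopped at $0$ or $r$. Since $S$ contains at most one point of $Y$,
$$\P(X_1\cdots X_nx\in S)=\E|Y\cap S|\le\P(Z_n>0).$$

To evaluate this, run the same construction for the walk on $\Z/r\Z$ (on $\Z$ if $r=\infty$) which starts at $0$ and has increments $0$ and $1$. Here we replace a non-empty proper arc $[u,v]$ by $[u,v+1]$ or $[u+1,v]$. After $n$ steps, every non-empty set is the whole group or an arc with $u+v=n$, so it contains $\lfloor n/2\rfloor$. Thus $\P(Z_n>0)$ is the probability that this walk ends at $\lfloor n/2\rfloor$, which is $\beta(n,r)$. This proves (i).

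For finite $r$, the identity $\E Z_n=1$ gives $\P(Z_n=r)\le1/r\le\P(Z_n>0)$. Together with $\P(0<Z_n<r)\le\beta(n,\infty)$, this yields \eqref{beta}.

\subsection{Proof of Theorem \ref{theorem:metric}(ii)}

Fix $0<\alpha\le1/10$. We will prove the bound $(1+O(\alpha))k\beta(n,r)$, with an absolute implied constant, when $C$ is large in terms of $\eps$ and $\alpha$. Taking $\alpha$ to be a small multiple of $\eps$ then gives the theorem.

We may assume that $r\le\sqrt n/\alpha$. Otherwise replace $r$ by $\lfloor\sqrt n/\alpha\rfloor\ge2k$. This preserves \eqref{weak} and, by \eqref{beta}, multiplies $\beta(n,r)$ by at most $1+O(\alpha)$.

\smallskip

{\it Choice of constants.} With $C_0$ as in Lemma \ref{lemma:rough}, put
$$u_0=\alpha^2/C_0,\qquad\tau=\alpha u_0,\qquad u_*=(\alpha\tau/C_0)^2.$$
Choose $t_*>0$ with $G(t_*,u_*)\ge1-\tau$. By strict concavity, $G(t,u)/u$ is strictly decreasing for $u>0$. By this, strict concavity and compactness, there is $\kappa=\kappa(\alpha)>0$ such that for all $t\in[t_*,t_*+\alpha^{-2}]$,
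\begin{align}
\alpha+(1-\alpha)G\Big(t,\frac{u-\alpha}{1-\alpha}\Big)&\le G(t,u)-\kappa&&(\alpha\le u\le1-u_*/2),\label{gapB}\\
(1-\alpha)G\Big(t,\frac u{1-\alpha}\Big)&\le G(t,u)-\kappa&&(u_*\le u\le1-u_*).\label{gapC}
\end{align}
Choose $0<\gamma\le\min\{\alpha^2/100,u_*/2\}$, depending only on $\alpha$, such that
\begin{equation}\label{gamma}
2\gamma+C_0\sqrt\gamma/\alpha\le\kappa/2.
\end{equation}
We apply Section \ref{section:recursion} with these $\eps,\alpha,\gamma$. Set
$$i=\lceil\alpha n\rceil,\qquad h=\min\Big\{1-3\alpha,\frac r{\alpha\sqrt n}\Big\},\qquad T=\frac{nh^2}{r^2}\le\alpha^{-2},\qquad f_j(u)=\Gamma_j(ur).$$
For large $C$ we have $i\ge n_0$ and $h/r\le\omega u_*$. Since $r_i\ge\alpha^2r$, Lemma \ref{lemma:rough} gives
\begin{equation}\label{boundary}
f_j(u)\le C_0\sqrt u/\alpha\quad(j\ge i),\qquad Q_i\le\frac k{u_0r}.
\end{equation}

\smallskip

{\it Comparison with the heat equation.} Let $t_j=t_*+(j-i)T/n$ and $\tau_j=\tau(1+j/n)$. We claim that
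\begin{equation}\label{claim}
f_j(u)\le G(t_j,u)+\tau_j\qquad\text{for }i\le j\le n,\ u\ge0.
\end{equation}
The argument is of the kind used for monotone difference schemes (cf.\ \cite{BS}). For $u\le u_*$, \eqref{boundary} gives $f_j(u)\le\tau$. For $u\ge1-u_*$, we have $G(t_j,u)\ge1-u_*\ge1-\tau$, while $f_j\le1$. So only $u\in[u_*,1-u_*]$ needs attention. For these $u$, the case $j=i$ follows from the choice of $t_*$. Let $j>i$, assume \eqref{claim} for $j-1$, and apply Lemma \ref{lemma:recursion} with $y=ur$.

Suppose that \eqref{A} holds. The points $u\pm h/r$ lie in $[0,1]$, and $(h/r)^2=T/n=t_j-t_{j-1}$. By Taylor's formula and the heat equation,
$$\tfrac12\big(G(t_{j-1},u+h/r)+G(t_{j-1},u-h/r)\big)=G(t_j,u)+O_\alpha(n^{-2}).$$
For large $n$ the error is less than $\tau/n$, and \eqref{claim} follows.

Suppose that \eqref{B} holds. Then $u'=(1+\gamma)u$ lies in $[\alpha,1-u_*/2]$, and $G(t,u')\le G(t,u)+\gamma$ by concavity. Using $f_j\le f_{j-1}$, the induction hypothesis and \eqref{gapB}, we get
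$$f_j(u)\le\gamma+\alpha+(1-\alpha)G\Big(t_{j-1},\frac{u'-\alpha}{1-\alpha}\Big)+\tau_{j-1}\le G(t_{j-1},u)+\tau_{j-1}-\kappa+2\gamma.$$
If \eqref{C} holds, then in the same way, by \eqref{gapC} and \eqref{boundary},
$$f_j(u)\le G(t_{j-1},u)+\tau_{j-1}-\kappa+2\gamma+C_0\sqrt\gamma/\alpha.$$
In both cases \eqref{gamma} gives $f_j(u)\le G(t_{j-1},u)+\tau_{j-1}-\kappa/2$. Since $G(t_{j-1},u)=G(t_j,u)+O_\alpha(1/n)$, this completes the proof of \eqref{claim}.

\smallskip

{\it Conclusion.} For large $n$ we have $n-i\ge i$ and $t_{n-i}\ge(1-3\alpha)T$. Apply Lemma \ref{lemma:link} with $y=u_0r$, as \eqref{boundary} permits, and then \eqref{claim} and Lemma \ref{lemma:heat}. We get
$$Q_n\le(1+\gamma)\frac k{u_0r}\big(G(t_{n-i},u_0)+2\tau\big)\le(1+\gamma)\frac kr\big(\vartheta((1-3\alpha)T)+2\alpha\big).$$
Since $1/r\le\beta(n,r)$, it remains to show that $\vartheta((1-3\alpha)T)/r\le(1+O(\alpha))\beta(n,r)$.

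If $h=r/(\alpha\sqrt n)$, then $T=\alpha^{-2}$ and $\vartheta((1-3\alpha)T)=1+O(\alpha)$, which suffices. Otherwise $T=(1-3\alpha)^2n/r^2$ and $\alpha/2\le r/\sqrt n\le1/\alpha$. The second formula for $\vartheta$ gives
$$\frac{\vartheta((1-3\alpha)T)}r\le(1-3\alpha)^{-3/2}\sqrt{\frac2{\pi n}}\sum_{l\in\Z}e^{-2l^2r^2/n}.$$
At the cost of a factor $1+\alpha$, we may restrict this sum to $|l|\le l_0(\alpha)$. For these $l$, Stirling's formula gives, uniformly in $r$,
$$\sqrt{\frac2{\pi n}}\,e^{-2l^2r^2/n}=(1+o(1))\,2^{-n}\binom n{\lfloor n/2\rfloor+lr}.$$
These binomial probabilities add up to at most $\beta(n,r)$, and (ii) is proved.

\subsection{Proof of Theorem \ref{theorem:main}}

Let $GL_m(\C)$ act on itself by left multiplication, and take $x=I$. Then $\hat A_i$ is a step with ratio $A_i^2$, and for every $P\in GL_m(\C)$,
\begin{equation}\label{displacement}
d(A_i^{2j}P,P)=d(P^{-1}A_i^{2j}P,I).
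\end{equation}
If $0<j<\lceil s/2\rceil$, then $2j<s$, so this distance exceeds $2j\delta$. A ball of radius $\delta$ has diameter at most $2\delta$. Hence Theorem \ref{theorem:metric}(i) applies with $\Delta=2\delta$ and $r=\lceil s/2\rceil$. The second inequality of the theorem comes from \eqref{beta}.

\subsection{Proofs of Theorem \ref{theorem:main2} and Corollary \ref{cor:FF}}

Use the same action with the metric $d/(2\delta)$. By \eqref{displacement} and Lemma \ref{lemma:metric}(ii), hypothesis \eqref{spectral} gives \eqref{weak}. A ball of $d$-radius $(1-\eps)k\delta$ has diameter at most $(1-\eps)k$ in the new metric. By Lemma \ref{lemma:doubling}, its doubling dimension is $O(m^2(1+k\delta))$. So Theorem \ref{theorem:main2} follows from Theorem \ref{theorem:metric}(ii).

In Corollary \ref{cor:FF}, condition \eqref{spectral} holds with $r=\infty$. Take $k=\lfloor R\rfloor+1$ and let $\eps$ be arbitrarily small, so that $R\le(1-\eps)k$. Example 3 shows that the constant is best possible.

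Finally, suppose that only $N\ge1$ of the $A_i$ satisfy the hypotheses. Condition on the signs of the others, and absorb these fixed matrices into neighboring steps. This conjugates the $N$ remaining ratios, so Theorem \ref{theorem:metric} applies with $N$ in place of $n$.

\end{document}
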